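# Local mixtures by a sandwich inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anaya-Izquierdo and Marriott showed that marginal inference over an infinite-dimensional class of concentrated mixing distributions can be replaced, with small error, by inference in a finite-dimensional local mixture model. We prove this by writing down one two-sided inequality and then mixing, multiplying and marginalizing it. The proof needs no lemma on mixture remainders and no lower bound on the local mixture, and it bounds the relative error. We also derive their identification and orthogonality theorem from a single identity.

## 1. Setting and previous results

I take the main theorem of [1] to be its Theorem 6, the reduction to finite dimensions highlighted in its introduction. The abstract of [1] highlights identification, orthogonality and log-concavity (Theorems 2 and 4), so Section 4 proves these too. No result of [1] is used.

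### Notation

Let
$$f(x;\mu)=\exp\{\theta x-\kappa(\theta)\},\qquad \mu=\kappa'(\theta),$$
be a regular natural exponential family with respect to a measure $\nu$, into which any carrier factor has been absorbed. We use only the following textbook facts [2]:

- The mean $\mu$ is a smooth parameter ranging over an open interval $\Omega$.
- The variance is $V(\mu)=d\mu/d\theta>0$.
- All moments exist and may be differentiated repeatedly under the integral sign.

The local mixture of order $r\ge2$ is
$$g(x;\mu,\lambda)=f(x;\mu)+\sum_{k=2}^r\lambda_k f^{(k)}(x;\mu),\qquad f^{(k)}=\partial_\mu^k f .$$

Fix data $x_1,\dots,x_n$ and write $f_i(m)=f(x_i;m)$. Fix $\mu\in\Omega$ and a compact set $M\subset\Omega$ containing $\mu$, of diameter $h$. Let $\mathcal Q$ be any set of probability measures on $M$ with mean $\mu$. It carries the usual σ-field, for which $Q\mapsto\int u\,dQ$ is measurable whenever $u$ is continuous. Put
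$$\Phi(Q)=\Big(\frac1{k!}\int(m-\mu)^k\,dQ(m)\Big)_{k=2}^r,\qquad \Lambda=\Phi(\mathcal Q).$$

At the given $\mu$, a prior is a measure $\Pi$ on $\mathcal Q$, written $\pi(\mu,Q)\,dP(Q)$ in [1]. It induces the prior
$$\widetilde\Pi(B)=\Pi\{Q:\Phi(Q)\in B\}$$
on $\Lambda$, which does not depend on the data. This is the prior written $\pi(\mu,\lambda)\,dP(\lambda)$ in [1]. The two unnormalized marginal posteriors are
$$p(\mu)=\int_{\mathcal Q}\prod_{i=1}^n\Big(\int f_i\,dQ\Big)\,d\Pi(Q),\qquad
\tilde p(\mu)=\int_\Lambda\prod_{i=1}^n g(x_i;\mu,\lambda)\,d\widetilde\Pi(\lambda).$$

In asymptotic statements, $M$, $\mathcal Q$ and $\Pi$ may depend on $\varepsilon\to0$. As in [1], constants may depend on $\mu$ and the data. The mass $\Pi(\mathcal Q)$, which is the marginal prior density of $\mu$, is understood to stay bounded. Such a normalization is implicit in [1], since rescaling $\Pi$ rescales $p-\tilde p$.

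### The known result

**Theorem 6 of [1].** *Let $\mathcal Q$ consist of the finitely supported distributions on $M$ with mean $\mu$, and let $h=O(\varepsilon^{1/2})$. Suppose that*
$$g(x_i;\mu,\Phi(Q))\ge C>0\quad\text{for all } i \text{ and all } Q\in\mathcal Q. \tag{H}$$
*Then $|p(\mu)-\tilde p(\mu)|=O(\varepsilon^{(r+1)/2})$.*

The proof in [1] has four steps:

1. A lemma bounds the remainder $R_i(Q)=\int f_i\,dQ-g_i$ uniformly in $Q$, where $g_i=g(x_i;\mu,\Phi(Q))$.
2. The likelihood is factored as $\prod_i g_i\cdot\prod_i(1+R_i/g_i)$.
3. The second product is estimated using the lemma and (H).
4. The prior is integrated over the fibres of $\Phi$.

This is the simplest published proof that I know, although I could not search the literature.

## 2. What is new

We compare $f_i$ with its Taylor polynomial multiplicatively, before any mixing takes place. Every later operation preserves inequalities between positive quantities, so nothing further has to be estimated.

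**Theorem A.** *Let $I\subset\Omega$ be a compact interval containing $M$, and put*
$$K=\max_{i}\ \max_{s,m\in I}\frac{|f_i^{(r+1)}(s)|}{(r+1)!\,f_i(m)},\qquad \delta=Kh^{r+1}.$$
*If $\delta<1$, then for every $\mathcal Q$ and every $\Pi$,*
$$(1-\delta)^n\,p(\mu)\ \le\ \tilde p(\mu)\ \le\ (1+\delta)^n\,p(\mu). \tag{1}$$
*In particular, $h=O(\varepsilon^{1/2})$ implies $|p(\mu)-\tilde p(\mu)|=O(\varepsilon^{(r+1)/2})$.*

The constant $K$ is finite because each $f_i$ is smooth and positive. Theorem A contains Theorem 6, with the same prior and the same rate, but it assumes neither (H) nor finite support.

The use of Taylor's theorem and the choice of $\widetilde\Pi$ come from [1]. Passing two-sided bounds through Bayes' formula is a familiar idea in robust Bayesian analysis; see DeRobertis and Hartigan [3].

## 3. Proof of Theorem A

Let $T_i$ be the Taylor polynomial of order $r$ of $f_i$ at $\mu$. Lagrange's form of the remainder gives $|T_i(m)-f_i(m)|\le\delta f_i(m)$ for $m\in M$. That is,
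$$(1-\delta)f_i\ \le\ T_i\ \le\ (1+\delta)f_i\qquad\text{on }M.$$
Integrate against $Q\in\mathcal Q$. The linear term of $T_i$ drops out because $Q$ has mean $\mu$, leaving
$$0<(1-\delta)\int f_i\,dQ\ \le\ g(x_i;\mu,\Phi(Q))\ \le\ (1+\delta)\int f_i\,dQ. \tag{2}$$
Multiply over $i$ and integrate against $\Pi$. This gives (1).

If $h=O(\varepsilon^{1/2})$, one interval $I$ serves for all small $\varepsilon$, so $(1\pm\delta)^n=1+O(\varepsilon^{(r+1)/2})$. Since $p(\mu)\le\Pi(\mathcal Q)\prod_i\max_I f_i$ is bounded, the last assertion follows. ∎

### Comparison with the original proof

The original proof is not long, but three of its ingredients have now disappeared.

**The remainder lemma.** Our only estimate is made before $Q$ appears, so uniformity in $Q$ is automatic. This also avoids a slip in Lemma 1 of [1], which writes the mixture remainder as
$$\frac{f_i^{(r+1)}(\mu^*)}{(r+1)!}\int(m-\mu)^{r+1}\,dQ(m).$$
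For even $r$ and symmetric $Q$ this expression vanishes, while the remainder generally does not.

**The division by $g$.** This division is the reason [1] needs (H). Here (H) is a consequence: once $\delta\le\frac12$, inequality (2) gives it with $C=\frac12\min_i\min_I f_i$.

**The perturbed-product estimate.** A proof with additive errors must show how those errors propagate through the likelihood, by factoring as in [1] or by expanding or telescoping the product. The inequalities (2) simply multiply.

### Two by-products

These are not needed for Theorem 6.

*Normalized posteriors.* Suppose that, for all $\mu$ in the support of the prior, the sets $M=M(\mu)$ lie in one compact interval $I\subset\Omega$ and have diameter at most $h$. Then the same $\delta$ serves for every $\mu$. If $\delta<1$ and $0<\int p\,d\mu<\infty$, integrating (1) and dividing gives
$$\Big(\frac{1-\delta}{1+\delta}\Big)^n\frac{p(\mu)}{\int p}\ \le\ \frac{\tilde p(\mu)}{\int\tilde p}\ \le\ \Big(\frac{1+\delta}{1-\delta}\Big)^n\frac{p(\mu)}{\int p}.$$
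Thus every posterior probability for $\mu$ is reproduced with relative error $O(h^{r+1})$, uniformly over such priors.

*Other families.* The proof uses only that each $f_i$ is positive and of class $C^{r+1}$. It therefore applies to any family with these properties.

## 4. Identification, orthogonality and concavity

In the proof of Theorem 2 of [1], linear independence of the scores is left to "direct calculation", and orthogonality is quoted from Morris's theory of quadratic variance functions [4]. We obtain both from identity (3) below. The underlying idea, that a quadratic variance function makes the $j$th moment a polynomial of degree at most $j$ in $\mu$, is as I recall also the one behind Morris's argument. I claim only a compact, self-contained derivation.

The identification statement in [1] omits a necessary condition. For the Bernoulli family, $f^{(2)}=0$ on the support, so $\lambda_2$ is not identified. Part (a) gives the exact condition.

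**Theorem B.** *Let $S$ be the support of $\nu$.*

*(a) The parameters $(\mu,\lambda)$ are identified if and only if $S$ has more than $r$ points.*

*(b) If $V$ is a polynomial of degree at most $2$, the Fisher information for $(\mu,\lambda_2,\dots,\lambda_r)$ is diagonal at $\lambda=0$.*

*(c) For fixed $\mu$, the log-likelihood is concave in $\lambda$.*

**Proof.** Let $A$ be the operator $\mu+V(\mu)\partial_\mu$. The chain rule gives $\partial_\mu f=(x-\mu)f/V$, that is, $Af=xf$. Since $A$ does not involve $x$,
$$A^jf=x^jf\qquad(j\ge0). \tag{3}$$
Now $A^j$ equals $V^j\partial_\mu^j$ plus terms of lower order, with coefficients depending only on $\mu$. Solving (3) successively for the derivatives shows that $f^{(k)}=P_kf$, where $P_k$ is a polynomial in $x$ of degree exactly $k$. Integrating (3) and then differentiating $k$ times gives
$$\int x^jf^{(k)}\,d\nu=\partial_\mu^k(A^j1). \tag{4}$$

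(a) Since $A^01=1$ and $A1=\mu$, equation (4) gives
$$\int f^{(k)}\,d\nu=\int xf^{(k)}\,d\nu=0\qquad(k\ge2). \tag{5}$$
So $g$ has mean $\mu$, which identifies $\mu$. Hence $g$ also determines the polynomial $g/f=1+\sum_{k=2}^r\lambda_kP_k$ almost everywhere, and by continuity on all of $S$. If $|S|>r$, these values determine the polynomial. They then determine $\lambda$, because the $P_k$ have distinct degrees.

If $|S|\le r$, the two constraints (5) place the $r-1$ functions $f^{(2)},\dots,f^{(r)}$ on $S$ in a space of dimension $|S|-2<r-1$. They are linearly dependent, so some $\lambda\ne0$ gives the same density as $\lambda=0$.

(b) At $\lambda=0$, the scores for $\mu,\lambda_2,\dots,\lambda_r$ are $P_1,\dots,P_r$. If $\deg V\le2$, then $A$ raises the degree of a polynomial in $\mu$ by at most one, so $\deg A^j1\le j$. By (4), $\int x^jP_kf\,d\nu=0$ for $j<k$. Hence $\int P_jP_kf\,d\nu=0$ for $j<k$.

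(c) As observed in [1], each $g(x_i;\mu,\lambda)$ is affine in $\lambda$. The sum of their logarithms is therefore concave on the convex set where they are all positive. ∎
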